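\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\textbf{A Cartan--M\"unzner theorem for Dupin hypersurfaces with four principal curvatures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a proper Dupin hypersurface with four principal curvatures, at most one of them simple. We prove that either it is weakly reducible, or its tangent spheres satisfy a quartic equation $F=0$ on the Lie quadric $Q=0$ such that $\ip{\nabla F}{\nabla F}$ is divisible by $Q$. Conversely, a hypersurface with four principal curvatures that arises from such a quartic is Dupin. The result is local and assumes nothing about the M\"obius, Laguerre or Lie curvatures. For any number $g$ of principal curvatures, we obtain an equation of degree $g$ from an open condition at one point of one focal submanifold.
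\end{abstract}

\section{Introduction}

Let $M^n\subset\mathbb S^{n+1}$ be a connected oriented hypersurface with exactly $g$ distinct principal curvatures at each point. Denote their multiplicities by $m_1,\dots,m_g$ and the curvature distributions by $E_1,\dots,E_g$. One calls $M$ \emph{proper Dupin} if each principal curvature is constant along its own distribution. By the Codazzi equation this is automatic for a multiple principal curvature. Pinkall \cite{P} showed that the condition is invariant under Lie sphere transformations, so the ambient sphere may be replaced by $\R^{n+1}$ or $\mathbb H^{n+1}$.

The basic examples are the isoparametric hypersurfaces. Their theory rests on M\"unzner's theorem \cite{Mu}, which says that they are level sets of a form $\mathcal P$ of degree $g$ with $|\nabla\mathcal P|^2=g^2|x|^{2g-2}$. Proper Dupin hypersurfaces have been classified locally for $g=2$ by Pinkall \cite{P} and for $g=3$ by Cecil and Jensen \cite{CJ3}. For $g=3$ the irreducible ones are Lie equivalent to isoparametric hypersurfaces. This fails for $g=4$, where the cross-ratio of the principal curvatures is a Lie invariant \cite{Mi}. This Lie curvature is not constant on the compact examples of Pinkall--Thorbergsson \cite{PT} and Miyaoka--Ozawa \cite{MO}.

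Most later work on $g\ge4$ assumes that some curvature invariants are constant. Cecil and Jensen \cite{CJ4} and Cecil, Chi and Jensen \cite{CCJ2} treated constant Lie curvature with restrictions on the multiplicities. Li, Qing and Wang \cite{LQW} classified the Dupin hypersurfaces with constant M\"obius or Laguerre curvatures. Recently Ge, Li, Wang, Xie and Zhou \cite{GLWXZ} proved the conjecture of Cecil, Chi and Jensen: an irreducible proper Dupin hypersurface with $g=4$ or $6$ and constant Lie curvatures is Lie equivalent to an open part of an isoparametric one.

Much less is known without such an assumption. Proper Dupin hypersurfaces are analytic and algebraic \cite{CCJK}, with a degree bound depending on the dimension \cite{W}. Following Dajczer, Florit and Tojeiro \cite{DFT}, we call $M$ \emph{weakly reducible} if $\bigoplus_{j\ne i}E_j$ is integrable for some $i$. These authors obtained the weakly reducible hypersurfaces from Dupin submanifolds with fewer principal normals, and described them completely for $g=4$. This paper is about the remaining hypersurfaces.

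Let $V=\R^{n+2}\oplus\C$ carry the quadratic form $Q(x,z)=|x|^2-|z|^2$, with polar form $\ip{\,}{\,}$. The oriented sphere with center $x$ and signed radius $t$ is the point $[x,e^{it}]$ of the Lie quadric $Q=0$, and $O(Q)$ acts as the Lie sphere group. The \emph{wave front} $\Sigma$ of $M$ is the set of oriented spheres tangent to $M$. Gradients and Laplacians on $V$ are taken with respect to $\ip{\,}{\,}$. Our first main result is the following.

\begin{Theorem}\label{main}
Let $M^n$ be a connected proper Dupin hypersurface with four distinct principal curvatures, at most one of which is simple. If $M$ is not weakly reducible, then there is a real quartic form $F$ on $V$, not divisible by $Q$, which vanishes on the wave front of $M$ and satisfies
\begin{equation}\label{eik}
\ip{\nabla F}{\nabla F}=Q\cdot R
\end{equation}
for some form $R$. It is unique up to a constant factor and a multiple of $Q^2$.
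\end{Theorem}

For an isoparametric hypersurface, $F=\mathcal P(x)-\operatorname{Re}z^4$ after a rotation of $z$, and \eqref{eik} is M\"unzner's equation. Other multiplicities occur as well. The standard embedding of $\C P^3$ lies in the unit sphere $\mathbb S^{14}$ of traceless Hermitian matrices $X$. Its tubes have generic multiplicities $(2,2,2,7)$, and their quartic is $\det(X-\frac{\sqrt3}2(\operatorname{Re}z)I)$, modulo $Q$ and a rotation of $z$.

The next theorem gives the converse. It also shows that four is the least possible degree.

\begin{Theorem}\label{conv}
Let $M^n$ be a connected hypersurface with $g\ge2$ distinct principal curvatures, not assumed to be Dupin. Let $F$ be a real form of degree $d$, not divisible by $Q$, which vanishes on its wave front. Then $d\ge g$. If $d=g$, then:\\
(1) $M$ is proper Dupin;\\
(2) modulo $Q$ and up to a factor, $F$ is determined by the $2g$-jet of $M$ at any one point;\\
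(3) $F$ satisfies \eqref{eik} after addition of a multiple of $Q$, which is unique modulo $Q^2$.

Conversely, if a real form $F$ satisfies \eqref{eik}, then near each real zero with $dF\wedge dQ\ne0$ the set $F=Q=0$ is Lie equivalent to part of the wave front of a hypersurface.
\end{Theorem}

Thus, in the range of Theorem \ref{main}, the local classification problem becomes the algebraic equation \eqref{eik}. This is a system of quadratic equations for the coefficients of one quartic. Since the Dupin condition is empty for multiple principal curvatures, we obtain in particular:

\begin{Corollary}\label{cor1}
Let $M^n\subset\mathbb S^{n+1}$ be any connected hypersurface with four distinct principal curvatures, none of them simple. Either $M$ is weakly reducible, or $M$ and each of its parallel hypersurfaces lie in a quartic hypersurface of $\mathbb S^{n+1}$.
\end{Corollary}

M\"unzner's second equation, for the Laplacian of $\mathcal P$, also has a counterpart.

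\begin{Corollary}\label{cor2}
Let $M$ and $F$ be as in Theorem \ref{main}. If the four multiplicities are equal, then $F$ can be chosen harmonic. If $m_1=m_3\ne m_2=m_4$, then at every point the two curvature spheres of either multiplicity are conjugate with respect to the fixed quadratic form $\Delta F$, which is not a multiple of $Q$.
\end{Corollary}

Theorem \ref{main} is deduced from a result valid for all $g$ and all multiplicities. The shape operators of a focal submanifold at a point form a linear family, which we call a \emph{focal pencil}. We call the pencil \emph{nondegenerate} if, on the complex quadric of null normals, the degree of the minimal polynomial drops only in codimension at least two (Definition \ref{nondeg}). Our second main result is:

\begin{Theorem}\label{degree}
Let $M^n$ be a connected proper Dupin hypersurface with $g\ge2$ principal curvatures. If one focal pencil is nondegenerate at one point, then a real form of degree $g$, not divisible by $Q$, vanishes on the wave front of $M$.
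\end{Theorem}

Two things are not done here. We do not list the solutions of \eqref{eik}. Also, when two or more principal curvatures are simple, we obtain the quartic only under the hypothesis of Theorem \ref{degree}; see Remark \ref{twosimple}.

The proof of Theorem \ref{degree} constructs the equation of $\Sigma$ order by order along one of its lines. The obstructions are holomorphic sections of vector bundles which are negative on the complexified curvature circles, so they vanish. This is in the spirit of the converse of Abel's theorem \cite{G}. To prove Theorem \ref{main} we show that the four focal pencils cannot all be degenerate. The use of complex null normals comes from the isoparametric theory \cite{CCJ1}. As in \cite{LQW}, the decisive constraint is a generalized Cartan identity (cf. \cite{L}). Ours allows the curvatures to vary.

Section 2 sets up coordinates and the focal pencils. Section 3 treats equations of minimal degree and proves Theorem \ref{conv}. Theorems \ref{degree} and \ref{main} are proved in Sections 4 and 5. Appendix A contains two algebraic lemmas and the generalized Cartan identity.

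\section{Lie sphere geometry of hypersurfaces}

\subsection{Coordinates}

We refer to \cite{C} for background. The spheres tangent to $M$ at a given point form a line $\mathbb P(L)$ on the Lie quadric, where $L\subset V$ is an isotropic plane. The map $L$ is a Legendre immersion, and $\Sigma$ is the union of these lines. From now on we use coordinates $(x_0,a,b,c,c')$ on $V$, with $b\in\R^n$, in which
$$Q=|b|^2-2ac+2x_0c'.$$
At a given point choose a basis $Y_0,Y_1$ of $L$ such that $Y_1$ is not a curvature sphere. After a Lie sphere transformation, these are the first two coordinate vectors. Each nearby isotropic plane has a unique basis
$$Y_0=(1,0,p,f-x\cdot p,-\tfrac12|p|^2),\qquad Y_1=(0,1,-x,\tfrac12|x|^2,f).$$
The Legendre condition reads $df=p\cdot dx$. Since $Y_1$ is not a curvature sphere, $x\in\R^n$ is a coordinate system on $M$. So $M$ is described by a function $f(x)$, with $p=\nabla f$. Put
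$$H=\Hess f,\qquad T=D^3f,\qquad \epsilon(v)=(0,0,v,-x\cdot v,-p\cdot v).$$
The map $\epsilon$ identifies $\R^n$ isometrically with $L^\perp/L$, and
\begin{equation}\label{dY}
dY_0=\epsilon(H\,dx),\qquad dY_1=-\epsilon(dx).
\end{equation}
Hence the curvature spheres are $K_i=Y_0+\lambda_iY_1$, where $\lambda_i$ is an eigenvalue of $H$ and $E_i$ is its eigenspace. The Dupin condition is $d\lambda_i(E_i)=0$.

Lengths and covariant derivatives on $M$ will refer to the flat metric $|dx|^2$. Inner products are extended complex bilinearly, and $u$ is \emph{null} if $|u|^2=\ip uu=0$. Write $\lambda_{ij}=\lambda_i-\lambda_j$. For vector fields $v\in E_j$ and $w\in E_k$, differentiation of $Hw=\lambda_kw$ gives
\begin{equation}\label{codazzi}
T(u,v,w)=\lambda_{kj}\ip{\nabla_uw}{v}+d\lambda_k(u)\ip vw .
\end{equation}
For distinct $i,j,k$, let $T_{ijk}$ be the restriction of $T$ to $E_i\times E_j\times E_k$. By \eqref{codazzi}, $\bigoplus_{j\ne i}E_j$ is integrable if and only if $T_{ijk}=0$ for all $j,k$. For $g=4$ this means:
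\begin{equation}\label{weak}
\text{$M$ is weakly reducible iff at most one of $T_{123},T_{124},T_{134},T_{234}$ is nonzero.}
\end{equation}
Here ``nonzero'' means not identically zero. All of this section up to \eqref{codazzi} holds for complex Legendre immersions too, wherever $H$ is diagonalizable with constant multiplicities. The description by a function $f$ needs only a point of $L$ that is not a curvature sphere.

\subsection{Focal pencils}

The chart $x_0=1$ of the quadric is Minkowski space, with metric $|db|^2-2\,da\,dc$. In it $\mathbb P(L)$ is the null line
\begin{equation}\label{line}
b=p-ax,\qquad c=f-\tfrac12a|x|^2-b\cdot x,
\end{equation}
with direction $\xi=Y_1$. Let $M$ be Dupin and fix $i$. For $v\in E_j$ we have
$$dK_i(v)=\lambda_{ji}\epsilon(v)+d\lambda_i(v)\xi.$$
So $K_i$ is locally a submersion onto a spacelike submanifold $S_i$, and its fibers are the leaves of $E_i$. The normal space $W$ of $S_i$ is Lorentzian of dimension $m_i+2$. Along a leaf, $\xi$ fills an open part of the projectivized null cone of $W$.

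The shape operators $A(\eta)$, $\eta\in W$, form the $i$-th \emph{focal pencil}. They depend linearly on $\eta$ and act on the Euclidean space $TS_i$, which is fixed along the leaf. The map $v\mapsto dK_i(v)/\lambda_{ji}$ identifies $E_j$ isometrically with a subspace of $TS_i$. By \eqref{dY}, this is the eigenspace of $A(\xi)$ with eigenvalue
$$\varphi_j=\varphi_{ji}=1/\lambda_{ji}\qquad(j\ne i).$$
Let $\Pi_j$ be the projection onto it. Along the leaf put $\omega_{jk}=\Pi_j\,d\Pi_k\,\Pi_k$, for $j\ne k$. By \eqref{codazzi},
\begin{equation}\label{omega}
\ip{\omega_{jk}(u)w}{v}=T(u,v,w)/\lambda_{kj},\qquad \Pi_j\,dA(\xi)\,\Pi_k=(\varphi_k-\varphi_j)\,\omega_{jk}
\end{equation}
for $u\in E_i$, $v\in E_j$, $w\in E_k$. We regard $\varphi_j$ as a homogeneous function of degree one on an open part of the null cone.

\begin{Definition}\label{nondeg}
Let $\mathcal Q\subset\mathbb P(W\otimes\C)$ be the quadric of null normals. Let $Z\subset\mathcal Q$ be the set where $I,A(\eta),\dots,A(\eta)^{g-2}$ are linearly dependent. The pencil is \emph{nondegenerate} if $Z$ has codimension at least two in $\mathcal Q$. For $m_i=1$ this means that $Z$ is empty.
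\end{Definition}

A change of chart multiplies the pencil by a constant and adds multiples of $I$. So the definition is Lie invariant.

\section{Equations of minimal degree}

\subsection{Weights along a line}

In this subsection everything is complexified. Fix a point of a Legendre immersion, and normalize the chart so that $x=p=f=0$ there. Then $\ell=\mathbb P(L)$ is the line $b=c=c'=0$. Put $E=L^\perp/L$.

Give $x_0,a$ weight $0$, give $b$ weight $1$, and give $c,c'$ weight $2$. Let $\hat\cO$ be the sheaf of formal functions on the quadric along $\ell$. For finite $a$ these are power series in $(b,c)$ with coefficients holomorphic in $a$. Let $\cF^w\subset\hat\cO$ be the ideal of elements of weight at least $w$, and put $\cS_w=\cF^w/\cF^{w+1}$. The filtration depends only on $L$. Indeed, a linear form has weight at least $1$ if it vanishes on $L$, and weight $2$ if it vanishes on $L^\perp$.

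The form $Q$ is homogeneous of weight $2$, and the relation $Q=0$ eliminates $|b|^2$. With $\mathcal H^i$ denoting harmonic polynomials of degree $i$, we get canonically
\begin{equation}\label{Sw}
\cS_w=\bigoplus_{i+2j=w}\mathcal H^i(E)\otimes\Sym^jL\otimes\cO_\ell(-i-j).
\end{equation}
We will use three consequences.
\begin{itemize}
\item[(a)] $H^0(\cS_w(k))=0$ if $k<0$, and also if $k=0$ and $w>0$.
\item[(b)] $H^0(\cS_w(g))$ consists of forms of degree $g$ and weight $w$ modulo $Q$, and it vanishes for $w>2g$. Subtracting leading terms successively, we see that every section of $\hat\cO(g)$ is a form of degree $g$.
\item[(c)] By Serre duality on $\ell$,
$$H^1(\cS_w)=\bigoplus_{i+2j=w,\ i+j\ge2}\mathcal H^i(E)\otimes\Sym^jL\otimes\Sym^{i+j-2}L\otimes\Lambda^2L .$$
\end{itemize}

If $a$ is not an eigenvalue of $H$, we can solve \eqref{line} for $x$. This writes $\Sigma$ as a graph with Taylor series
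$$c=\Phi(a,b)=\sum_{r\ge2}\Phi_r(a,b),\qquad \Phi_2=\tfrac12\ip{(a-H)^{-1}b}{b}.$$
Here $\Phi_r$ has degree $r$ in $b$, and it is a polynomial in the entries of $(a-H)^{-1}$ and the derivatives of $f$ of order at most $r$. Let $\cI\subset\hat\cO$ be the ideal sheaf of formal functions that vanish on $\Sigma$ away from the curvature spheres. For finite $a$ the condition is $G(a,b,\Phi)=0$.

Let $\chi(a)$ be the minimal polynomial of $H$, and suppose that it has degree $g$. Put
$$H^\sharp(a)=\chi(a)(a-H)^{-1},\qquad \mu=\tfrac12\ip{H^\sharp(a)b}{b},\qquad F_0=\chi(a)c-\mu .$$

\begin{Lemma}\label{lead}
The matrix $H^\sharp(a)$ is nonzero for every $a$, and $F_0$ is a nowhere vanishing section of $\cS_2(g)$. An element of $\hat\cO$ of leading weight $r$ that vanishes on $\Sigma$ to order $r+1$ has leading term divisible by $F_0$. In particular this holds for all nonzero elements of $\cI$.
\end{Lemma}

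\begin{proof}
The matrix $H^\sharp(a)=(\chi(a)-\chi(H))(a-H)^{-1}$ is a monic polynomial of degree $g-1$ in $H$, so it is nonzero. On the quadric $c'=ac-\frac12|b|^2$. Therefore
$$F_0=a^{g-1}c'+(\chi-a^g)c-(\mu-\tfrac12a^{g-1}|b|^2).$$
This has degree $g$, and it does not vanish at $a=\infty$, where $c'$ is a local coordinate. The leading term in question vanishes for $c=\Phi_2=\mu/\chi$. Since $\chi$ and $\mu$ have no common factor, Gauss's lemma shows that it is divisible by $F_0$. Near $a=\infty$ the same is clear, since there $F_0$ is linear in $c'$ with an invertible coefficient.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}

Let $r$ be the leading weight of $F$ at some point. By Lemma \ref{lead}, its leading term is $F_0$ times a nonzero section of $\cS_{r-2}(d-g)$. By (a), $d\ge g$. Now let $d=g$. Then $r=2$, and the leading term is a nonzero constant multiple of $F_0$.

Suppose that $F$ and $F'$ belong to two hypersurfaces with the same $2g$-jet, and scale them to have the same leading term. Then $F-F'$ vanishes on $\Sigma$ to order $2g+1$. By Lemma \ref{lead} and (a), it cannot have a leading weight $r$ with $2<r\le2g$. By (b) it is zero modulo $Q$. This proves (2).

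At a point of $L$ that is not a curvature sphere, the cone over $\Sigma$ has tangent space $L^\perp$. Hence $\nabla F$ maps $L$ to $L$. Write
\begin{equation}\label{grad}
\nabla F(Y_0+aY_1)=\alpha(a)Y_0+\beta(a)Y_1,\qquad P=\beta-a\alpha .
\end{equation}
Along $\ell$ we have $\partial F/\partial c=-P$. So $P$ is a nonzero multiple of $\chi$. In particular $\nabla F(K_i)=\alpha(\lambda_i)K_i$. Differentiate this along $u\in E_i$, where $dK_i(u)=d\lambda_i(u)Y_1$, and take the wedge product with $K_i$. The result is $d\lambda_i(u)P'(\lambda_i)=0$. The roots of $P$ are simple, so (1) follows.

The ring $\C[V]/(Q)$ is factorial. The form $F$ is irreducible in it, because some factor belongs to $\cI$ and so has degree at least $g$. Thus $\Sigma$ is Zariski dense in $F=Q=0$. By \eqref{grad}, $\ip{\nabla F}{\nabla F}$ vanishes on $\Sigma$, so it is congruent to $qF$ modulo $Q$ for a real form $q$. Replacing $F$ by $F+QG$ replaces $q$ by $q+4gG$. This gives (3).

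For the converse, describe spheres of $\R^{n+1}$ by their center $y$ and signed radius $t$, so that $F$ becomes a function $u(y,t)$. Equation \eqref{eik} gives $|\nabla_yu|^2=u_t^2$ on $u=0$. Where $du\neq0$, the zero set is therefore a graph $t=\rho(y)$ with $|\nabla\rho|=1$. After a parallel transformation, $\rho$ is the signed distance from the hypersurface $\rho=0$, and the graph is part of its wave front. \qed

\section{Proof of Theorem \ref{degree}}

\subsection{Complexification}

By \cite{CCJK}, a connected proper Dupin hypersurface is real analytic. Suppose that the $i$-th pencil is nondegenerate at a point. Complexify a small piece of $S_i$ around that point, and let $X$ be its bundle of complex null normal lines. This is a connected complex $n$-manifold whose fibers are complete smooth quadrics $\mathcal Q$. The planes $L=\operatorname{span}(K_i,\eta)$ define a holomorphic Legendre immersion of $X$, which extends that of an open part of $M$.

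If $s$ is not an eigenvalue of $A(\eta)$, then $Y_1=\eta+sK_i$ is not a curvature sphere. So $X$ is covered by charts as in Section 2. With this $Y_1$ and with $Y_0=K_i$, the matrix $-H$ at the point is $0\oplus(s-A(\eta))^{-1}$. Hence the minimal polynomial of $H$ has degree one more than that of $A(\eta)$. This degree is at most $g$, by analytic continuation. Let $X^\circ$ be the connected open set where it equals $g$. On $X^\circ$ the coefficients of $\chi$ are holomorphic, and generically $\chi$ has simple roots.

The Dupin condition says that $T(H^\sharp v,H^\sharp v,H^\sharp v)$ is divisible by $\chi(a)$ for all $v$. It therefore holds, by continuation, at all points of $X^\circ$ where $\chi$ has simple roots.

By nondegeneracy, a general plane section of the given fiber is a smooth conic in $X^\circ$. Let $X'$ be the union of all smooth conics that lie in fibers and in $X^\circ$. It is a nonempty open set.

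\subsection{Local equations of the wave front}

For $z\in X^\circ$ we apply Section 3.1 at $z$ and write $\cI_z$ for the resulting ideal. The normalization $x=p=f=0$ at $z$ is achieved by a Lie sphere transformation depending holomorphically on $z$.

\begin{Lemma}\label{local}
For each $z\in X^\circ$, the ideal $\cI_z$ is locally generated by one element with leading term $F_0$. To any finite weight, the generators can be chosen to depend holomorphically on $z$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lead} and successive division, any element of $\cI_z$ with leading term $F_0$ is a generator. Near $a=\infty$ the wave front is smooth and there is nothing to prove.

Suppose first that $\chi$ has simple roots at $z$, and consider a root $\lambda_j$. As in Section 2.2, $K_j$ parametrizes a submanifold $S_j$ of complex Minkowski space with nondegenerate induced metric, and the lines of $\Sigma$ are null and normal to $S_j$. Write points near $S_j$ as $y+\eta$ with $y\in S_j$ and $\eta$ normal at $y$. The holomorphic function $G=\ip\eta\eta$ vanishes on $\Sigma$. Along $\ell$ we have $\partial G/\partial c=-2(a-\lambda_j)$. By Lemma \ref{lead}, the leading term of $G$ is $F_0$ times a unit. So the required element exists near $a=\lambda_j$.

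Now let $z_0\in X^\circ$ be arbitrary, and let $O$ be the local ring of $X$ at $z_0$. Put
$$\cR=O[a,b,c]/(\chi c-\mu),\qquad \mathfrak A=O[a]/(\chi).$$
The ring $\mathfrak A$ is free over $O$. By Lemma \ref{lead} at $z_0$, the coefficients of $\mu$ generate the unit ideal of $\mathfrak A$. So $\mu$ is not a zero divisor in the polynomial ring over any quotient of $\mathfrak A$. This has two consequences. First, $\chi$ is not a zero divisor in $\cR$, so that $\cR$ is a subring of $\cR[1/\chi]=O[a,1/\chi][b]$. Second, $\cR/\chi\cR=\mathfrak A[b,c]/(\mu)$ is torsion free over $O$. Indeed, if $h\sigma=\mu\tau$ with $0\ne h\in O$, then $\tau=h\tau'$ and so $\sigma=\mu\tau'$. The module $\cR[1/\chi]/\cR$ is filtered by copies of $\cR/\chi\cR$. Hence
\begin{equation}\label{torsion}
\cR[1/\chi]/\cR\ \text{ is torsion free over }O.
\end{equation}

We construct $G=G_2+G_3+\cdots$ with $G_2=F_0$ and with $G_r\in O[a,b,c]$ of weight $r$. Suppose that $G_{<r}=G_2+\dots+G_{r-1}$ satisfies $G_{<r}(a,b,\Phi)=\rho+O(|b|^{r+1})$, where $\rho\in\cR[1/\chi]$ has degree $r$ in $b$. We must show that $\rho\in\cR$, for then $-\rho$ is represented by the desired $G_r$.

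Specialize to a point $z$ where $\chi$ has simple roots. Near each root we have a local generator of $\cI_z$. By Lemma \ref{lead}, we can subtract a multiple of it from $G_{<r}$ so that the remainder $D$ has weight at least $r$. Then $\rho=D_r(a,b,\Phi_2)$, where $D_r$ is holomorphic in $a$ near that root. So the class of $\rho$ in $\chi^{-k}\cR/\cR$, for $k$ large, vanishes in the fiber at a generic $z$. The weight $r$ part of this module is finitely generated over $O$, so the class is a torsion element. By \eqref{torsion} it is zero.
\end{proof}

\subsection{Vanishing of the obstructions}

By Lemmas \ref{lead} and \ref{local}, $\cI_z(g)$ is an invertible $\hat\cO$-module, and $\cI_z(g)/\cF^1\cI_z(g)$ is a trivial line bundle on $\ell$, spanned by $F_0$. We try to lift its nonzero section through the exact sequences
$$0\to\cS_w\cdot F_0\to\cI_z(g)/\cF^{w+1}\cI_z(g)\to\cI_z(g)/\cF^{w}\cI_z(g)\to0,\qquad w\ge1 .$$
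By (a), each lift is unique if it exists. Suppose that the lift modulo $\cF^w\cI_z(g)$ exists for all $z\in X'$. The obstruction to the next lift is an element $o_w(z)\in H^1(\cS_w)$, which does not depend on the scale of $F_0$ or on the chart. By Lemma \ref{local}, it is represented by a \v Cech cocycle depending holomorphically on $z$. So $o_w$ is a holomorphic section over $X'$ of the vector bundle in (c).

Restrict this bundle to one of the conics covering $X'$. There $L=\C K_i\oplus\C\eta$, where $K_i$ is constant and $\eta$ runs over the null cone of a nondegenerate $3$-space $W_3\subset K_i^\perp/K_i$. Thus $L$ is a subbundle of a trivial bundle and $\Lambda^2L\cong\cO_{\mathbb P^1}(-2)$. Moreover
$$E=W_3^\perp\oplus(\eta^\perp\cap W_3)/\C\eta .$$
The first summand is constant. The second is a line bundle with a nondegenerate quadratic form, so it is trivial. Hence the bundle in (c) is a subbundle of a direct sum of copies of $\cO_{\mathbb P^1}(-2)$. It has no sections, and $o_w=0$ on $X'$.

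By induction all lifts exist. At any $z\in X'$ we obtain a section $F$ of $\cI_z(g)$ with leading term $F_0$. By (b), $F$ is a form of degree $g$. It vanishes on the lines of all points of $X$ near $z$. By analytic continuation it vanishes on the lines of $X$, and then on those of $M$. Its real or its imaginary part is the required form. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Outline}

By Theorems \ref{conv} and \ref{degree}, it suffices to prove the following.

\begin{Theorem}\label{some}
Under the hypotheses of Theorem \ref{main}, some focal pencil is nondegenerate at some point.
\end{Theorem}

We assume that all focal pencils are degenerate at all points. We work on an open set where each $T_{ijk}$ vanishes either everywhere or nowhere. By \eqref{weak}, at least two of them are nonzero. We first show that all four are nonzero and that the multiplicities are equal. We then determine the pencils, and finally contradict the generalized Cartan identity.

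Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$. In the $i$-th pencil we put $A_{jk}(u)=(\varphi_k-\varphi_j)\omega_{jk}(u)$ for $u\in E_i\otimes\C$. By \eqref{omega}, this is a nonzero real multiple of $T_{ijk}(u,\cdot,\cdot)$, and $A_{kj}$ is its transpose.

\begin{Lemma}\label{null}
Suppose that $m_i\ge2$ and that the $i$-th pencil is degenerate. For every null $u\in E_i\otimes\C$:\\
(1) $A_{jk}(u)A_{kj}(u)=s_{jk}(u)I$ on $E_j$, for some scalar $s_{jk}(u)$;\\
(2) $A_{jl}(u)A_{lk}(u)=r_l(u)A_{jk}(u)$, for some scalar $r_l(u)$;\\
(3) the second derivative of $\varphi_j$ along the line $\xi+t\,d\xi(u)$ is $\frac{2s_{jk}}{\varphi_j-\varphi_k}+\frac{2s_{jl}}{\varphi_j-\varphi_l}$.
\end{Lemma}

\begin{proof}
The line $\xi+t\,d\xi(u)$ lies in the null cone. For small $t$, the operator $A(\xi)+tA(d\xi(u))$ is diagonalizable with three eigenvalues. Differentiating $A\Pi_j=\varphi_j\Pi_j$ once shows that $A(d\xi(u))$ has scalar diagonal blocks. Differentiating twice gives
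\begin{equation}\label{pert}
\frac{2A_{jk}A_{kj}}{\varphi_j-\varphi_k}+\frac{2A_{jl}A_{lj}}{\varphi_j-\varphi_l}=\frac{d^2\varphi_j}{dt^2}\,I .
\end{equation}
The set $Z$ contains a divisor which is invariant under complex conjugation. Such a divisor meets every line of $\mathcal Q$. For $m_i\ge3$ this holds because $\operatorname{Pic}\mathcal Q=\mathbb Z$. For $m_i=2$ it holds because conjugation exchanges the two rulings. Since $\xi\notin Z$, some operator $N=A(d\xi(u))+\sigma A(\xi)$ satisfies $N^2\in\operatorname{span}(I,N)$. The off-diagonal blocks of this relation give (2). The diagonal blocks show that $A_{jk}A_{kj}+A_{jl}A_{lj}$ is scalar. Together with \eqref{pert}, this gives (1) and (3).
\end{proof}

\subsection{Reduction to equal multiplicities}

Let $m_i,m_j\ge2$ and $m_k=1$. Then $A_{jk}A_{kj}$ has rank at most one, so it is scalar only if $A_{jk}=0$. Null vectors span $E_i\otimes\C$, so $T_{ijk}=0$. If exactly one principal curvature is simple, then three of the four tensors vanish, which is excluded. So \emph{all multiplicities are at least two}.

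\begin{Remark}\label{twosimple}
The same argument applies if $m_1,m_2\ge2$ and $m_3=m_4=1$. It shows that the first pencil is nondegenerate wherever $T_{123}\ne0$ or $T_{124}\neq0$. So the quartic exists for these multiplicities too, unless $E_1\oplus E_2$ is integrable.
\end{Remark}

By Lemma \ref{null}(1), Lemma \ref{triality} applies to each nonzero $T_{ijk}$. So two of $m_i,m_j,m_k$ are equal to some $m$, and the third is at least $m$. Moreover $T_{ijk}$ is pulled back by orthogonal projection from a triality on $m$-dimensional subspaces. We call $i$ \emph{large} in $T_{ijk}$ if $m_i>m$.

\begin{Lemma}\label{large}
If $T_{ijk}\ne0$ and $T_{ijl}\ne0$, then $i$ is large in neither.
\end{Lemma}

\begin{proof}
Otherwise $m_i>m=m_j=m_k=m_l\ge2$. For a general null $u\in E_i\otimes\C$, both $A_{kj}(u)$ and $A_{jl}(u)$ are invertible. By Lemma \ref{null}(2), $T_{ikl}\ne0$ as well. So for each of the three pairs we have $s_{jk}(u)=c_{jk}|\pi_{jk}u|^2$, where $c_{jk}>0$ and $\pi_{jk}$ is an orthogonal projection of $E_i$ of rank $m$.

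The function $r_l$ on the null cone is homogeneous of degree one. It is regular outside $\ker\pi_{jk}$, which meets the cone in codimension $m\ge2$. The cone is normal, since $m_i\ge3$. So $r_l$ is a linear form, and it is real. The same holds for $r_j$ and $r_k$.

Computing $A_{jk}A_{kj}A_{jl}$ in two ways gives $s_{jk}=r_jr_k$ on the cone. Hence
$$r_j(u)r_k(u)=c_{jk}|\pi_{jk}u|^2-c|u|^2\qquad(u\in E_i)$$
for a real constant $c$. A product of two real linear forms has at most one positive and one negative eigenvalue. Since $m\ge2$, this forces $c=c_{jk}$ and $m_i=m+1$. It also shows that $r_j$ and $r_k$ are nonzero multiples of $\ip\cdot\nu$, where $\nu$ spans $\ker\pi_{jk}$. Using all three pairs, we find that the same $\nu$ spans all three kernels. The reflection in $\nu^\perp$ then preserves the cone and all the $A_{jk}$, but changes the sign of $r_l$. This contradicts Lemma \ref{null}(2).
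\end{proof}

\begin{Lemma}
All four tensors $T_{ijk}$ are nonzero, and all multiplicities are equal.
\end{Lemma}

\begin{proof}
Number the indices so that $T_{123}$ and $T_{124}$ are nonzero. By Lemma \ref{large}, $m_1=m_2\le m_3,m_4$. Suppose that $T_{134}=0$, so that $\omega_{34}=0$ along the leaves of $E_1$. Let $w$ be a section of $E_4$ along such a leaf. Differentiating $\Pi_3\,dw=0$ gives $\omega_{32}\wedge\omega_{24}=0$. By Lemma \ref{null}(2), we also have $\omega_{32}(u)\omega_{24}(u)=0$ for null $u$. Take $u=u_1\pm\sqrt{-1}\,u_2$ with $u_1,u_2$ real and orthonormal. The two facts give $\omega_{32}(u_1)\omega_{24}(u_2)=0$. But $\omega_{24}(u_2)$ is surjective and $\omega_{32}(u_1)$ is injective, a contradiction.

So $T_{134}\ne0$, and likewise $T_{234}\ne0$. Now Lemma \ref{large} applies to every index.
\end{proof}

Let $m\ge2$ be the common multiplicity. Each $T_{ijk}$ is now a triality. In the $i$-th pencil, for a real unit vector $u$, the map $\omega_{jk}(u)$ is $\sqrt{e_{jk}}$ times an isometry. The function $e_{jk}=e_{kj}>0$ does not depend on $u$.

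\subsection{The structure of the pencils}

For null $u$ we now have $s_{jk}(u)=0$. By Lemma \ref{null}(3), the Hessian of $\varphi_j$ in stereographic coordinates on the leaf vanishes on null vectors. So it is a multiple of the identity. Since $m\ge2$, it follows that $\varphi_j$ is a quadratic polynomial whose quadratic part is a multiple of the squared norm. In other words, \emph{each $\varphi_j$ is a linear form on $W$}. We write $\ip\psi\psi$ for the Lorentz norm of a linear form $\psi$, and $\psi$ also for its value at $\xi$.

\begin{Lemma}\label{partner}
After shrinking the open set and renumbering, the following holds for $(i,l)=(1,2),(2,1),(3,4),(4,3)$. In the $i$-th pencil put $\psi_j=\varphi_j-\varphi_l$ and $\psi_k=\varphi_k-\varphi_l$. Let $\zeta$ be the gradient of $\log|\psi_j/\psi_k|$ along the leaf. Then $\zeta\ne0$, and
\begin{equation}\label{R}
\ip{\psi_j}{\psi_j}=-4\psi_j^2(e_{jl}+e_{jk}),\quad \ip{\psi_k}{\psi_k}=-4\psi_k^2(e_{kl}+e_{jk}),\quad e_{jk}|\zeta|^2=4e_{jl}e_{kl}.
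\end{equation}
\end{Lemma}

\begin{proof}
Fix $i$ and a leaf. At every point of $Z$, two of the three linear forms $\varphi$ agree. A real hyperplane section of $\mathcal Q$ is reduced, and it is either irreducible or a pair of conjugate lines. So $Z$ contains an entire section $\varphi_j=\varphi_k$. Let $l$ be the remaining index.

On this section the minimal polynomial has degree at most two, so $(A-\varphi_j)(A-\varphi_l)=0$ there. On the null cone this product equals $(\varphi_k-\varphi_j)\psi_k\Pi_k$. Dividing by $\varphi_k-\varphi_j$, we see that $\psi_k\Pi_k$ is linear on $W$. So is $\psi_j\Pi_j$. Lemma \ref{proj} now gives the first two equations in \eqref{R}.

Suppose that $\psi_j/\psi_k$ were constant on the leaf. Then $\psi_j\Pi_l$ would be linear too. By Lemma \ref{proj}, all three projections would have the form $\Pi_r(x)=\frac12\Pi_r^0+\Pi_r^1(x)$ on the same sphere $\mathbb S^m$. Their sum is $I$, so $\sum_r(I-\Pi_r^0)=I$. Hence the $m$-dimensional spaces $N_r=\ker\Pi_r^0$ form an orthogonal decomposition, and the image of $\Pi_r(x)$ is orthogonal to $N_r$. For $v\in N_l$ we have $\Pi_jv+\Pi_kv=v$, with $\Pi_jv\in N_l+N_k$ and $\Pi_kv\in N_l+N_j$. Thus $\Pi_jv\in N_l$. For $v\ne0$ this makes $x\mapsto\Pi_j^1(x)v$ an injective linear map from $\R^{m+1}$ to $N_l$, which is absurd. So we may pass to a point where $\zeta\ne0$.

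Let $u$ be null. Along the line $\xi+t\,d\xi(u)$, the operators $\psi_j\Pi_j$ and $\psi_k\Pi_k$ are affine in $t$ and have product zero. So the product of their derivatives is zero. Its $(j,k)$ and $(l,k)$ blocks, and the symmetric statement, give
\begin{equation}\label{comp}
\omega_{jl}(u)\omega_{lk}(u)=\ip\zeta u\,\omega_{jk}(u),\qquad \omega_{lj}(u)\omega_{jk}(u)=0,\qquad\omega_{lk}(u)\omega_{kj}(u)=0 .
\end{equation}
Therefore, for real $u$,
$$\omega_{jl}(u)\omega_{lk}(u)=\ip\zeta u\,\omega_{jk}(u)+|u|^2B$$
for some operator $B$. Fix a unit vector $w\in E_k$ and write $Bw=\omega_{jk}(y)w$ with $y\in E_i$. For all unit $u$ we get
$$e_{jl}e_{kl}=e_{jk}\,\big|\ip\zeta u u+y\big|^2 .$$
Comparison with $u\perp\zeta$ gives $\ip\zeta u\ip{\zeta+2y}u=0$ for all $u$. So $y=-\zeta/2$, which is the last equation in \eqref{R}.

It remains to show that $i\mapsto l$ is an involution. For nonzero null $u\in E_i\otimes\C$, the kernel of $\omega_{jk}(u)$ is a maximal isotropic subspace of $E_k\otimes\C$, and it equals the image of $\omega_{kj}(u)$. So $\omega_{jk}(u)\omega_{kl}(u)=0$ for all null $u$ if and only if the two complex bilinear maps
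$$E_i\times E_k\to E_j,\qquad E_i\times E_k\to E_l$$
defined by $T$ vanish on the same pairs. This condition is symmetric in $i$ and $k$. By \eqref{comp}, it fails for exactly one index paired with $i$, namely $l$. Its failure is an open condition, so $l$ is locally constant. Shrinking the open set once for each $i$, we conclude that $i\mapsto l$ is an involution without fixed points.
\end{proof}

\subsection{Completion of the proof}

We apply the generalized Cartan identity, Theorem \ref{cartan}. In its notation,
$$t_{ijk}=(\varphi_j-\varphi_k)e_{jk}$$
in the $i$-th pencil, and $t_{ijk}$ is skew in its indices. For $(i,l)$ as in Lemma \ref{partner}, equations \eqref{R} give
\begin{equation}\label{Gam}
\tfrac14\Gamma_{i;jl}=-\frac{\psi_j}{\psi_j-\psi_k}\,t_{ijk},\qquad
\tfrac14\Gamma_{i;jk}=t_{ikl}-t_{ijl}+\frac{t_{ijl}t_{ikl}}{t_{ijk}} .
\end{equation}
For the second formula, apply \eqref{alg} to the linear forms $\psi_j/\psi_j(\xi)$ and $\psi_k/\psi_k(\xi)$. Their difference vanishes at $\xi$, so by \eqref{norm} its Lorentz norm is $|\zeta|^2$.

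Put
$$\alpha=t_{123},\quad\beta=t_{124},\quad\gamma=t_{134},\quad\delta=t_{234},\quad\rho=\frac{\lambda_{23}\lambda_{41}}{\lambda_{43}\lambda_{21}} .$$
The ratio $\psi_j/(\psi_j-\psi_k)$ equals $\rho$ if $\{i,j\}$ is $\{1,3\}$ or $\{2,4\}$. It equals $1-\rho$ if $\{i,j\}$ is $\{1,4\}$ or $\{2,3\}$. So \eqref{Gam} yields
\begin{gather*}
\tfrac14\Gamma_{13}=(1-\rho)(\delta-\beta),\qquad \tfrac14\Gamma_{14}=-\rho(\alpha+\delta),\qquad \tfrac14\Gamma_{34}=\frac{\alpha\beta}\gamma+\frac{\alpha\beta}\delta,\\
\tfrac14\Gamma_{23}=\rho(\beta+\gamma),\qquad \tfrac14\Gamma_{24}=(1-\rho)(\alpha-\gamma).
\end{gather*}
By Theorem \ref{cartan}, $\Gamma_{13}+\Gamma_{34}=\Gamma_{14}$ and $\Gamma_{23}+\Gamma_{34}=\Gamma_{24}$. The first equation and the difference of the two are
\begin{equation}\label{final}
\delta+\rho\alpha-(1-\rho)\beta+\frac{\alpha\beta}\gamma+\frac{\alpha\beta}\delta=0,\qquad \delta=\gamma-\alpha+\beta .
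\end{equation}

Now restrict to a leaf of $E_1$. On it $n_j=-\frac14\ip{\psi_j}{\psi_j}$, for $j=3,4$, are positive constants. Put $\kappa=e_{34}\psi_3\psi_4$ and $z=\psi_4/\psi_3$. The first two equations in \eqref{R} give $e_{j2}=n_j/\psi_j^2-e_{34}$. Also
$$|\zeta|^2=-\frac{4n_3}{\psi_3^2}-\frac{4n_4}{\psi_4^2}-\frac{2\ip{\psi_3}{\psi_4}}{\psi_3\psi_4}.$$
The last equation in \eqref{R} thus becomes $\kappa^2+\frac12\ip{\psi_3}{\psi_4}\kappa+n_3n_4=0$. So $\kappa$ is a nonzero constant. With the nonzero constants $p=n_3/\kappa$ and $q=n_4/\kappa$, we have
\begin{equation}\label{pos}
e_{32}=e_{34}(pz-1),\qquad e_{42}=e_{34}(q/z-1).
\end{equation}
Hence $\rho=1/(1-z)$ and, by the second equation in \eqref{final},
$$(\alpha,\beta,\gamma,\delta)=-\frac{\kappa}{\psi_4}\,(pz-1,\ q-z,\ z-1,\ q-pz).$$
The first equation in \eqref{final} is homogeneous in $(\alpha,\beta,\gamma,\delta)$. Since $z$ is not constant, it becomes an identity of rational functions of $z$. Its value at $z=0$ is $2(q-1)$, and its leading term at infinity is $2(1-p)z$. So $p=q=1$. Then $\kappa>0$, and so $z>0$. By \eqref{pos}, the positivity of $e_{32}$ and $e_{42}$ requires both $z>1$ and $z<1$. This contradiction proves Theorem \ref{some}, and with it Theorem \ref{main}. \qed

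\subsection{Proofs of the corollaries}

The form $F$ is irreducible modulo $Q$, so it does not vanish identically on any hyperplane section of the quadric. Its restriction to the spheres of a fixed radius is therefore a nontrivial quartic equation. This gives Corollary \ref{cor1}.

For Corollary \ref{cor2}, use the notation \eqref{grad}, and let $y=Y_0+aY_1$. The operator $\Hess F(y)$ preserves $L$, and its trace on $L$ is $P'+4\alpha$. It maps $y$ to $3\nabla F$, and by \eqref{eik} it maps $\nabla F$ to $Ry$. These two vectors are generically a basis of $L$, so the trace is zero and $\alpha=-P'/4$. The trace on $V/L^\perp$ is then zero too. Differentiating \eqref{grad} and using \eqref{dY}, we find that $\Hess F(y)$ acts on $E_i\subset L^\perp/L$ as $\alpha+P/(a-\lambda_i)$. Hence
$$\Delta F(Y_0+aY_1)=\sum_i\Big(m_i-\frac n4\Big)\frac{P(a)}{a-\lambda_i}.$$

If the multiplicities are equal, then $\Delta F$ vanishes on $\Sigma$. By Theorem \ref{conv} it is a multiple of $Q$, and it can be removed by adding a multiple of $Q^2$ to $F$. If $m_1=m_3\ne m_2=m_4$, the right side is a nonzero multiple of $P_1'P_2-P_1P_2'$, where $P_1=(a-\lambda_1)(a-\lambda_3)$ and $P_2=(a-\lambda_2)(a-\lambda_4)$. The roots of either $P_1$ or $P_2$ are conjugate with respect to this Jacobian. \qed

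\appendix
\section{Algebraic lemmas and the generalized Cartan identity}

\subsection{Trialities and linear families of projections}

A \emph{triality} will mean a trilinear form $T$ on three Euclidean spaces of the same dimension such that $|T(u,v,\cdot)|^2=\tau|u|^2|v|^2$ for a constant $\tau>0$. The same equation then holds for the other two pairs of arguments.

\begin{Lemma}\label{triality}
Let $T\ne0$ be a trilinear form on Euclidean spaces $E_1,E_2,E_3$ of dimensions at least two. Suppose that inserting complex null vectors in any two arguments always gives a null vector. Then, after renumbering, $\dim E_1\ge\dim E_2=\dim E_3$. Moreover $T(u,v,w)=T(\pi u,v,w)$, where $\pi$ is the orthogonal projection onto a subspace $E_1'\subset E_1$, and $T$ is a triality on $E_1'\times E_2\times E_3$.
\end{Lemma}

\begin{proof}
The biquadratic form $|T(u,v,\cdot)|^2$ vanishes on the product of the null cones. So it equals $q_1(u)|v|^2+|u|^2q_2(v)$ for some real quadratic forms $q_1,q_2$, and similarly for the other pairs. Call the index $1$ round if $|T(u,\cdot,\cdot)|^2$ is a multiple of $|u|^2$. Taking the trace in $v$ shows that this holds if and only if $q_1$ is a multiple of $|u|^2$. If all three indices are round, then $T$ is a triality.

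Suppose that $1$ is not round, and view $T(u,\cdot,\cdot)$ as a map $T_u:E_2\to E_3$. For unit $u$,
$$T_u^*T_u=q(u)I+B,\qquad T_uT_u^*=q'(u)I+B',$$
where $q,q'$ are not constant and $B,B'$ are constant. Both operators are invertible for general $u$, so $\dim E_2=\dim E_3$. Comparing traces, we may take $q=q'$. Then $T_uB=B'T_u$ for all $u$.

Suppose that $B$ has unit eigenvectors $v_1,v_2$ with different eigenvalues. For a general $u$, let $w_s$ be the unit vector in the direction of $T_uv_s$. On pairs of unit vectors, $|T(\cdot,v,w)|^2$ is the sum of a function of $v$ and a function of $w$. It vanishes at $(v_1,w_2)$ and $(v_2,w_1)$, and it is positive at $(v_1,w_1)$ and $(v_2,w_2)$. This is impossible. So $B$ and $B'$ are scalar, and the indices $2$ and $3$ are round.

It follows that $|T(\cdot,v,w)|^2=\tau|v|^2|w|^2$. For unit $v$, the map $w\mapsto T(\cdot,v,w)$ is then a homothety onto a subspace $E_1'$, and $|T(u,v,\cdot)|^2=\tau|\pi u|^2$. The left side does not depend on the unit vector $v$, so neither does $E_1'$.
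\end{proof}

\begin{Lemma}\label{proj}
Let $W$ be Lorentzian of dimension $m+2$, and let $\psi\ne0$ be a linear form on $W$. Let $\Pi$ be a family of orthogonal projections of rank $m$, defined near a null vector $\xi$ on the null cone, such that $\psi\Pi$ is linear. Suppose that $|d\Pi(u)v|^2=e>0$ at $\xi$, for all unit vectors $u\perp\xi$ and all unit $v\in\operatorname{im}\Pi$. Then $\ip\psi\psi=-4\psi(\xi)^2e$.

Moreover, identify the section $\psi=\mathrm{const}$ of the cone with the unit sphere $\mathbb S^m$. Then $\Pi(x)=\frac12\Pi^0+\Pi^1(x)$, where $\Pi^0$ is an orthogonal projection of rank $2m$, $\Pi^1$ is linear in $x\in\R^{m+1}$, and $\Pi^1(x)^2=\frac14|x|^2\Pi^0$.
\end{Lemma}

\begin{proof}
The symmetric operator $B=\psi\Pi$ satisfies $B^2=\psi B$ on the whole real cone, so $\|B\|\le|\psi|$ there. Suppose that $\psi$ has a zero on the cone. Then $B$ vanishes there too. In stereographic coordinates from this zero, $\psi$ and $B$ are affine functions. The inequality then forces $B/\psi$ to be constant, contrary to $e>0$. So $\psi$ is timelike. After scaling $\psi$ and $\xi$, we may assume that $\ip\psi\psi=-1$ and $\psi(\xi)=1$. This does not change $\psi(\xi)^2e/\ip\psi\psi$.

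Write $\Pi(x)=C+\Pi^1(x)$ on $\mathbb S^m$. The odd and even parts of $\Pi^2=\Pi$ are
$$C\Pi^1+\Pi^1C=\Pi^1,\qquad \Pi^1(x)^2=|x|^2D,\quad\text{where } D=C-C^2 .$$
So $D$ commutes with every $\Pi(x)$. Since $d\Pi(u)=\Pi^1(u)$, the image of $\Pi$ at $\xi$ lies in $U=\ker(D-e)$. By continuity of the rank, $\Pi(x)=0$ on $U^\perp$ for all $x$.

On $U$ the eigenvalues of $C$ are $s$ and $1-s$, where $s(1-s)=e$. For $x\neq0$, the map $\Pi^1(x)$ is invertible on $U$ and exchanges the two eigenspaces. If $s\ne\frac12$, both have dimension $\operatorname{tr}C=m$. But there is no $(m+1)$-dimensional linear space of isomorphisms between two $m$-dimensional spaces. Hence $s=\frac12$, $e=\frac14$ and $\dim U=2m$.
\end{proof}

\subsection{The generalized Cartan identity}

Let $M$ be a proper Dupin hypersurface with any number of principal curvatures, in the coordinates of Section 2. Assume that the eigenvalues $\varphi_{ji}$ of all focal pencils are linear forms. Assume also that $|T_{ijk}(u,v,\cdot)|^2=\tau_{ijk}|u|^2|v|^2$, with functions $\tau_{ijk}$ symmetric in their indices. Put
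$$t_{ijk}=\frac{\tau_{ijk}}{\lambda_{ij}\lambda_{jk}\lambda_{ki}},\qquad
\Gamma_{k;ij}=\frac{\ip{\varphi_{ik}-\varphi_{jk}}{\varphi_{ik}-\varphi_{jk}}}{\varphi_{ik}-\varphi_{jk}}+4t_{ijk},\qquad
\Gamma_{ij}=\sum_{k\ne i,j}\Gamma_{k;ij}.$$

\begin{Theorem}\label{cartan}
There are functions $\sigma_i$ such that $\Gamma_{ij}=\sigma_i-\sigma_j$ for all $i\ne j$.
\end{Theorem}

\begin{proof}
By \eqref{codazzi}, the leaves of $E_i$ are umbilical for the metric $|dx|^2$. Their mean curvature vector $h_i$ satisfies $\ip{h_i}v=d\lambda_i(v)/\lambda_{ij}$ for $v\in E_j$. Write $h_i^j$ for the $E_j$-component of $h_i$.

Let a prime denote differentiation along a unit speed geodesic of a leaf of $E_i$. The vectors $\xi$, $d\xi(E_i)$ and $\xi''$ span $W$. The vector $\xi''$ is the same for all directions and is orthogonal to $d\xi(E_i)$, and we have $\ip\xi{\xi''}=-1$ and $\ip{\xi''}{\xi''}=|h_i|^2$. So for a linear form $\psi$, with gradient $\nabla\psi$ along the leaf,
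\begin{equation}\label{norm}
\ip\psi\psi=|\nabla\psi|^2-2\psi\psi''-|h_i|^2\psi^2 .
\end{equation}

Let $u\in E_i$ and $v\in E_j$ be unit vectors. Below, sums run over $k\ne i,j$. Second order perturbation of the eigenvalue $\lambda_j$ of $H$ gives
$$\Hess\lambda_j(u,u)=D^4f(u,u,v,v)+\frac{2\,d\lambda_i(v)^2}{\lambda_{ji}}+2\sum\frac{\tau_{ijk}}{\lambda_{jk}} .$$
Along the leaf of $E_i$ we have $\lambda_j''=\Hess\lambda_j(u,u)+d\lambda_j(h_i)$, while $\lambda_i$ is constant. Hence
$$\lambda_{ij}^2\varphi_{ji}''=-D^4f(u,u,v,v)+2\,\frac{d\lambda_j(u)^2-d\lambda_i(v)^2}{\lambda_{ji}}-2\sum\frac{\tau_{ijk}}{\lambda_{jk}}-d\lambda_j(h_i).$$
The first two terms are unchanged when $(i,u)$ and $(j,v)$ are exchanged. Also $d\lambda_i(h_j)-d\lambda_j(h_i)=\lambda_{ij}\ip{h_i}{h_j}$. Subtracting, we get
\begin{equation}\label{gauss}
\varphi_{ji}''-\varphi_{ij}''=2\sum t_{ijk}+\frac{\ip{h_i}{h_j}}{\lambda_{ij}} .
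\end{equation}

For scalars $s\ne s'$ and vectors $y,y'$ in any space with a quadratic form,
\begin{equation}\label{alg}
\frac{|sy-s'y'|^2}{s-s'}=s|y|^2-s'|y'|^2+\frac{ss'}{s-s'}|y-y'|^2 .
\end{equation}
Along the leaf of $E_k$ we have $\nabla\varphi_{ik}=-\varphi_{ik}h_i^k$. Put
$$\sigma_{ik}=-2\varphi_{ik}''+\varphi_{ik}\big(|h_i^k|^2-|h_k|^2\big).$$
Then \eqref{norm} and \eqref{alg} give the first of the following equations, and \eqref{gauss} gives the second:
\begin{align*}
\Gamma_{k;ij}&=\sigma_{ik}-\sigma_{jk}-\frac{|h_i^k-h_j^k|^2}{\lambda_{ij}}+4t_{ijk},\\
\sigma_{ij}-\sigma_{ji}&=\sum\Big(4t_{ijk}-\frac{|h_i^k-h_j^k|^2}{\lambda_{ij}}\Big).
\end{align*}
Summing the first equation over $k\neq i,j$ and using the second proves the theorem, with $\sigma_i=\sum_{k\ne i}\sigma_{ik}$.
\end{proof}

\end{document}
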